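\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Cantor}{2^\omega}
\newcommand{\leT}{\leq_{\mathrm T}}
\newcommand{\nleT}{\nleq_{\mathrm T}}
\newcommand{\eqT}{\equiv_{\mathrm T}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cat}{{}^\frown}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A countable $\omega$-model maximal without a 1-generic]{
A Countable $\omega$-Model Can Be Maximal\\
without a 1-Generic}
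\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper constructs a countable $\omega$-model of $\mathsf{RCA}_0$
that contains no Cohen $1$-generic real, although each of its proper
extensions contains one. Thus a computable instance of the finite
intersection principle has no solution in the model and acquires one
as soon as any set is added. The model comes from a set of minimal
degree that computes a perfect tree in which all but countably many
paths are $1$-generic. A second theorem produces $1$-generic joining
partners throughout a cone whose base avoids a prescribed noncomputable
set. It follows that $\mathbf 0'$ is not the least degree above which
every degree has the join property, answering a question recorded by
Barmpalias, Day, and Lewis-Pye.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{finite intersection principle} (FIP) states that a family of
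subsets of $\N$ with a nonempty member has a maximal subfamily with the
finite intersection property. Its effective study began with Dzhafarov
and Mummert~\cite{DM}. Diamondstone, Downey, Greenberg, and
Turetsky~\cite{DDGT} proved that every $1$-generic real computes a
solution to every computable instance. Cholak, Downey, and
Igusa~\cite{CDI} found a computable instance each of whose solutions
computes a $1$-generic. Recently Cintioli~\cite{Cin} showed that no
single functional can perform such an extraction. His proof turns a
hypothetical functional into a perfect tree of $1$-generics, and then
uses the theorem of Hirschfeldt, Jockusch, and
Schupp~\cite[Theorem~7.23]{HJS}, based on work of Kumabe~\cite{Kum},
that some $1$-generic computes no such tree.

To separate FIP from another principle, one tries to enlarge a model
without adding a $1$-generic. The most basic question about this method
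is whether \emph{something} can always be added. For the neighboring
properties the answer is yes. If a countable Turing ideal contains no
diagonally noncomputable function, or omits $\varnothing'$, then Cohen
forcing gives a proper extension with the same feature. If it contains
no hyperimmune set, then forcing with its perfect trees does so. The
present paper shows that for $1$-genericity the answer is no. The
obstruction is again a perfect tree.

A binary string \emph{settles} a set $W\subseteq2^{<\omega}$ if it
extends a member of $W$ or has no extension in $W$. A real settles $W$
if one of its prefixes does. It is \emph{$1$-generic} if it settles
every c.e.\ set.

\begin{theorem}\label{thm:main}
There are a set $A$ of minimal degree and a perfect tree $T\leT A$ such
that each c.e.\ set of strings is settled by all but finitely many
paths through $T$.
\end{theorem}

All but countably many paths through $T$ are therefore $1$-generic,
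while $A$ computes no $1$-generic at all. In Section~\ref{sec:models}
we deduce that only countably many degrees above $A$ fail to bound a
$1$-generic, and obtain the following statement. As usual, the
$\omega$-models of $\mathsf{RCA}_0$ are identified with Turing ideals.

\begin{corollary}\label{cor:model}
There is a countable $\omega$-model of $\mathsf{RCA}_0$ that contains
no $1$-generic real, such that every $\omega$-model of $\mathsf{RCA}_0$
properly containing it contains one.
\end{corollary}

The content lies in the word \emph{countable}, since uncountable
maximal models are not excluded by Zorn's lemma. Over this model no
forcing that adds a set, not even perfect-tree forcing, preserves the
absence of $1$-generics.

The second result also finds generic reals throughout the cone above a
weak degree. A degree $\mathbf b$ has the \emph{join property} if for
every nonzero $\mathbf c<\mathbf b$ there is $\mathbf d<\mathbf b$ with
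$\mathbf c\vee\mathbf d=\mathbf b$. All degrees above $\mathbf 0'$ have
it~\cite{PR}, and so do all non-$\mathrm{GL}_2$ degrees~\cite{DGLM}.
On the other hand, every low degree lies below a degree that fails
it~\cite{LewJoin}. It has been asked whether $\mathbf 0'$ can be defined
as the least degree above which all degrees have the join property; see
the discussion of this property in~\cite{BDL}.

\begin{theorem}\label{thm:join}
For every noncomputable $Z$ there is a function $h$ with $Z\nleT h$
such that, whenever $h\leT B$ and $C\leT B$ is noncomputable, some
$1$-generic $D$ satisfies $C\oplus D\eqT B$. Consequently, there is no
least degree above which all degrees have the join property.
\end{theorem}

The main idea for Theorem~\ref{thm:main} is to force with c.e.\
splitting trees in which certain nodes are held in reserve for
individual programs. Finite arrangements of reserved nodes, called
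frames, allow a c.e.\ set to be settled on a whole clopen part of $T$
at once. A functional can obstruct the frames for one part, but a
halving argument shows that it cannot obstruct two disjoint parts that
share a frame. Each minimality requirement thus costs only finitely
many paths, and a maximality argument keeps these costs from
accumulating.

Partial splitting trees are due to Sacks~\cite{Sacks}. The closest
earlier work on perfect trees computed by degrees that bound no
$1$-generic is that of Lewis~\cite{LewSMC}. The device of giving up
finitely many reals at each step is reminiscent of Kumabe--Slaman
forcing~\cite{SS}. The halving argument was suggested by Zapletal's
forcing that adds a half-Cohen real but no Cohen real~\cite{Zap},
although no topology is used here. For other recent work on genericity
over countable ideals, see~\cite{BGPT}. Theorem~\ref{thm:join} combines
Posner--Robinson coding~\cite{PR} with Hechler forcing.

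\section{Finite conditions and systems}

The set $A$ will code a sequence of finite approximations to $T$.
A \emph{state} is a nonempty finite set of pairwise incompatible binary
strings, called its \emph{leaves}. A state $S'$ \emph{refines} $S$ if
every leaf of $S'$ extends a leaf of $S$ and every leaf of $S$ has an
extension in $S'$. Extensions need not be proper. A \emph{node} is a
nonempty finite sequence of states, each refining its predecessor.
The leaves of a node are the leaves of its last state.

After coding, nodes are strings in $\omega^{<\omega}$. For a Turing
functional $\Phi$, let $\Phi^\sigma$ be the finite binary string
computed from the node $\sigma$ in $|\sigma|$ steps. Two nodes are
\emph{$\Phi$-split} if their outputs are incompatible.

A \emph{system} $\cP$ consists of a nonempty c.e.\ set of nodes, called
\emph{live}, and a c.e.\ set of pairs $(\pi,e)$, called \emph{ports},
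where $\pi$ is a node and $e\in\N$. We require the following.
\begin{enumerate}
\item[(P1)] For every live $\sigma$ and every $e$ there is a port
$(\pi,e)$ with $\pi\succeq\sigma$.
\item[(P2)] If $(\pi,e)$ is a port and $\varphi_e(\pi)$ converges to a
finite set of states refining the last state of $\pi$, then for each
$S$ in this set some live node extends $\pi\cat S$.
\end{enumerate}
In the situation of (P2) we say that $e$ \emph{opens} the port with
these states. A program can open a port only once, and nothing is
promised above the port until it does.

Apply (P1) and (P2) to the program that replaces each leaf $b$ by $b0$
and $b1$. This shows that every live node has a live extension in which
each of its leaves has branched. In particular, leaves can be made as
long as desired.

A \emph{block} is a clopen subset of $\Cantor$. A node \emph{decides} a
block $B$ if, for each of its leaves $a$, the cylinder $[a]$ is
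contained in $B$ or disjoint from $B$. In the first case we say that
$a$ is \emph{inside} $B$.

Let $m\ge1$. An \emph{$m$-frame for $B$ above $\sigma$} has a
\emph{base} $\beta\succeq\sigma$, which is a node deciding $B$. Let $G$
be the set of leaves of $\beta$ inside $B$. The frame has
\emph{ranks} $t<n$, where $n\ge m(|G|+1)$. For each $a\in G$ and $t<n$
it specifies a finite nonempty family $\cC^a_t$ of \emph{classes}, each
of which is a finite nonempty set of extensions of $a$. It also
specifies finitely many ports of $\cP$, subject to two conditions.
\begin{enumerate}
\item[(F1)] If $s<t$ and a prefix-closed set of strings meets every
class in $\cC^a_t$, then it includes some class in $\cC^a_s$.
\item[(F2)] For every $t<n$, every $c\in\prod_{a\in G}\cC^a_t$, and
every $e<m$, the frame has a port $(\pi,e)$ with $\pi\succeq\beta$ such
that, for each $a\in G$, all leaves of $\pi$ extending $a$ belong to
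$c_a$. Distinct triples $(t,c,e)$ receive distinct nodes $\pi$.
\end{enumerate}
We call the port in (F2) the \emph{$e$-port of rank $t$ and type $c$}.
The frame is \emph{$\Phi$-separated} if the nodes of its ports are
pairwise $\Phi$-split.

Frames are finite objects and (F1) is decidable, so the frames and the
$\Phi$-separated frames of a system can be effectively enumerated.
Discarding ports turns an $m$-frame into an $m'$-frame for any
$1\le m'\le m$. A frame above $\sigma$ is also a frame above every
initial segment of $\sigma$.

The system \emph{serves} a finite list of blocks if, for every live
$\sigma$ and every $m$, some block on the list has an $m$-frame above
$\sigma$. It has \emph{defect at most $c$ on $U$} if it serves every
list of $c+1$ pairwise disjoint nonempty blocks contained in $U$.
Keeping only the live nodes and ports that extend a given live node
produces a system with the same bounds on its defect.

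In the \emph{free system}, every node is live and every pair is a port.
It has defect $0$ on $\Cantor$. Indeed, choose any base that decides
$B$, let $\cC^a_t=\{\{a\}\}$, and obtain distinct ports by repeating the
last state of the base different numbers of times.

\section{Settling a c.e.\ set on a block}

A port can be opened only once, while the leaves of its node may be
found to have extensions in $W$ at many different times. Condition (F1)
reduces the number of attempts to one more than the number of relevant
leaves of the \emph{base}.

\begin{lemma}\label{lem:settle}
Let $W$ be c.e., let $\sigma$ be live, and suppose that $B$ has an
$m$-frame above $\sigma$ for every $m$. Then some live extension of
$\sigma$ decides $B$, and all its leaves inside $B$ settle $W$.
\end{lemma}

\begin{proof}
Let $O_s$ be the set of prefixes of the strings enumerated in $W$ by
stage $s$, and put $O=\bigcup_sO_s$. By the recursion theorem, we may
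describe a program $e$ that knows its own index. It first finds an
$(e+1)$-frame for $B$ above $\sigma$, with $G$, $n$, and $\cC^a_t$ as
above. It then works in rounds, starting with $s_0=0$.

Round $r$ uses rank $t=n-1-r$. The program opens every $e$-port of this
rank with one state, obtained by replacing each leaf that belongs to
$O_{s_r}$ by an extension in $W$. It then waits for a stage
$s_{r+1}>s_r$ and an $a\in G$ such that every class in $\cC^a_t$ meets
$O_{s_{r+1}}\setminus O_{s_r}$. If they appear, we say that $a$ ends
the round.

Suppose that $a$ ends round $r$. By (F1), for every $t'<t$ some class in
$\cC^a_{t'}$ is included in $O_{s_{r+1}}$. Hence $a$ ends no later
round. As $n>|G|$, some round $r$ begins and never ends.

All classes and families are finite. Thus in this round every $a\in G$
has a class $c_a\in\cC^a_t$ with $c_a\cap O=c_a\cap O_{s_r}$. Consider
the $e$-port of rank $t$ and type $(c_a)_{a\in G}$. Each of its leaves
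inside $B$ either was replaced by a member of $W$ or has no extension in
$W$. The live node supplied by (P2) is as required.
\end{proof}

A node \emph{confines $W$ to $U$} if each of its leaves that does not
settle $W$ is inside $U$. Extensions of the node inherit this property.

\begin{lemma}\label{lem:shrink}
Suppose that $\cP$ has defect at most $c$ on $U$, that $U$ is a union of
cylinders of length $\ell$, and that the live node $\sigma$ confines the
c.e.\ set $W$ to $U$. Then some live extension of $\sigma$ confines $W$
to a union of at most $c$ of these cylinders.
\end{lemma}

\begin{proof}
If more than $c$ cylinders remain, choose $c+1$ of them. One of these
has an $m$-frame above the current node for infinitely many $m$, and
hence for all $m$. Apply Lemma~\ref{lem:settle} to that cylinder, delete
it, and repeat.
\end{proof}

\section{From output variation to separated frames}

Say that $\Phi$ \emph{splits densely} in $\cP$ if every live node has
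two $\Phi$-split live extensions. In this case outputs can be made
arbitrarily long. Moreover, the members of any finite list of live
nodes, with repetitions allowed, can be effectively extended to pairwise
$\Phi$-split live nodes. To treat one pair $\nu,\nu'$, take two split
extensions of $\nu$ and an extension of $\nu'$ whose output is longer
than both of theirs. One of the first two splits with the third. Now
treat all pairs in turn.

This observation alone does not separate a frame, because extending a
node changes its leaves and may destroy (F1). The next lemma builds a
new frame, at the cost of one of two blocks.

\begin{lemma}\label{lem:halve}
Suppose that $\Phi$ splits densely in $\cP$ and that $\cP$ has defect at
most $c$ on $\Cantor$. For every live $\sigma$ and every $m$, any $2c+2$
pairwise disjoint nonempty blocks include one that has a
$\Phi$-separated $m$-frame above $\sigma$.
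\end{lemma}

\begin{proof}
Extend $\sigma$ so that it decides all the given blocks, and group the
blocks into $c+1$ pairs. By the recursion theorem, we describe a program
$e$ that knows its own index. It searches for a $\max\{2m,e+1\}$-frame
above $\sigma$ for the union of one of the pairs. The bound on the
defect guarantees success.

Let $B,B'$ be this pair and let $\beta$ be the base. Let $G,G'$ be the
sets of leaves of $\beta$ inside $B,B'$, respectively. Write $\cC^a_t$
for the families of the frame and $N$ for its number of ranks. Put
\[
n=m(|G|+|G'|+1),
\]
so that $N\ge2n$.

\smallskip\noindent\emph{The rounds.}
The program works in rounds $r<2n$, and round $r$ uses rank
$t(r)=N-1-r$. For each $a\in G\cup G'$ the round will define a new
family $\cD^a_r$. Let $Y^a_r$ be the union of all classes in the
families $\cD^a_{r'}$ with $r'<r$.

A \emph{request for $a$} is a pair $(u,f)$, where $u\in\cC^a_{t(r)}$ and
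$f$ is a function on $u$ with
\[
f(b)\succeq b,\qquad f(b)\in\{b\}\cup Y^a_r\qquad(b\in u).
\]
There are finitely many requests. A \emph{cell} is a tuple
$j=(u_a,f_a)_{a\in G\cup G'}$ of requests. Let $\pi$ be the node of the
$e$-port of rank $t(r)$ and type $(u_a)_a$. Form a state $S_j$ from the
last state of $\pi$ by replacing each leaf $b\succeq a$ by $f_a(b)$, for
all $a\in G\cup G'$.

The program opens each $e$-port of rank $t(r)$ with all the states $S_j$
belonging to it. By (P2), for each cell it finds a live node
$\nu_j\succeq\pi\cat S_j$. It extends $\nu_j$ until $\Phi^{\nu_j}$ is
longer than the outputs of all ports chosen in earlier rounds. Using
dense splitting and (P1), it then chooses ports
\[
(\pi_{j,d,i},d),\qquad \pi_{j,d,i}\succeq\nu_j,\qquad d<m,\quad i<2^{2n},
\]
so that all the nodes $\pi_{j,d,i}$ of this round are pairwise
$\Phi$-split.

For a request $q=(u,f)$ for $a$, let $D(q)$ consist of all leaves
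extending $a$ of all nodes $\pi_{j,d,i}$ with $j_a=q$. Every member of
$D(q)$ extends a value of $f$. Let $\cD^a_r$ be the family of all the
classes $D(q)$. This completes the round.

\smallskip\noindent\emph{The new families satisfy \textup{(F1)}.}
Let $r<r'$, and let $O$ be a prefix-closed set that includes no class in
$\cD^a_r$. Choose a member outside $O$ from each of these classes, and
call the set of chosen strings $H$. Then $H\subseteq Y^a_{r'}$.

For each $u\in\cC^a_{t(r)}$, the pair $(u,\mathrm{id})$ is a request of
round $r$, so some member of $H$ extends a member of $u$. Thus the
prefix closure of $H$ meets every class in $\cC^a_{t(r)}$. Since
$t(r')<t(r)$, condition (F1) for the original frame shows that this
prefix closure includes some $u\in\cC^a_{t(r')}$. Choose $f\colon u\to H$
with $f(b)\succeq b$. Then $(u,f)$ is a request of round $r'$, and all
members of its class extend members of $H$. This class of $\cD^a_{r'}$
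is disjoint from $O$, as required.

\smallskip\noindent\emph{Selecting separated ranks.}
Write a cell as $(x,y)$, where the \emph{row} $x$ is its tuple of
requests for $G$ and the \emph{column} $y$ is its tuple of requests for
$G'$. Given one cell in each row and a number $i$, call the set of ports
$(\pi_{j,d,i},d)$, with $j$ among the given cells and $d<m$, a
\emph{$B$-layer}. A $B$-layer of round $r$ supplies the ports required
by (F2) for one rank with families $(\cD^a_r)_{a\in G}$. Define
\emph{$B'$-layers} in the same way, using one cell in each column.

By induction on $r\le2n$ we find $2^{2n-r}$ collections of ports. Each
collection is a union of $r$ layers, one from each round before $r$, and
all ports in all these collections are pairwise $\Phi$-split. For $r=0$
the collections are empty.

Given the collections for $r<2n$, divide them into two groups of equal
size. Call a cell $j$ of round $r$ \emph{covered} if $\Phi^{\nu_j}$
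extends the output of a port from the first group. By the length
requirement, the output of an uncovered cell is incompatible with all
outputs from the first group. By the induction hypothesis, the output of
a covered cell is incompatible with all outputs from the second group.

If every row contains an uncovered cell, choose one in each row. Add the
resulting $B$-layer to each collection of the first group, using a
different value of $i$ for each, and discard the second group.
Otherwise some row consists entirely of covered cells. This row provides
one covered cell in each column. Add the resulting $B'$-layer to each
collection of the second group, again with different values of $i$, and
discard the first group. In either case the surviving ports are pairwise
$\Phi$-split.

The final collection has $2n$ layers, so it has $n$ layers for one of
$B,B'$. Listed in the order of their rounds, they give a
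$\Phi$-separated $m$-frame for that block with base $\beta$.
\end{proof}

\section{A splitting subsystem}

Separated frames can be assembled into a c.e.\ splitting tree. The tree
may wait at a port for an arbitrarily long time, since none of its other
branches has an output compatible with the output of that port.

\begin{lemma}\label{lem:sub}
Suppose that $\Phi$ splits densely in $\cP$ and that $\sigma_0$ is live.
There is a system $\cQ$, whose live nodes include $\sigma_0$ and are
live extensions of $\sigma_0$ in $\cP$, with the following properties.
\begin{enumerate}
\item Any two incompatible live nodes of $\cQ$ are $\Phi$-split.
\item Suppose that, for every $m$ and every live $\sigma\succeq\sigma_0$
of $\cP$, some block on a given finite list has a $\Phi$-separated
$m$-frame above $\sigma$ in $\cP$. Then $\cQ$ serves the list.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{task} is a finite list of blocks together with a number $m$. Fix
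a computable sequence in which every task occurs infinitely often.
Enumerate the live nodes of $\cQ$ as a tree with root $\sigma_0$, and
assign the $k$th task to the nodes of depth $k$.

When $\sigma$ becomes live in $\cQ$, find two $\Phi$-split live
extensions $\sigma^0,\sigma^1$ in $\cP$. Declare $\sigma^0$ to be a child
of $\sigma$. Then search in $\cP$ for a $\Phi$-separated $m$-frame above
$\sigma^1$ for some block in the task of $\sigma$. If one is found, its
ports become ports of $\cQ$.

Whenever such a port $(\pi,e)$ is opened with states $S_1,\dots,S_r$,
use (P2) in $\cP$ to find live extensions of the nodes $\pi\cat S_i$.
Extend them to pairwise $\Phi$-split live nodes of $\cP$, and declare
these to be children of $\sigma$. All these searches run in parallel.

By construction, $\cQ$ satisfies (P2). Distinct children of a node are
$\Phi$-split, which proves~(1). From any live node, repeatedly passing
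to the child $\sigma^0$ leads to a node with any prescribed task. This
proves~(2).

Finally, dense splitting and (P1) in $\cP$ give $\Phi$-separated
$m$-frames for the empty block above every live node. By~(2), the system
$\cQ$ serves the list consisting of the empty block, and so it
satisfies (P1).
\end{proof}

\section{Proof of the main theorem}

Passing to a splitting subsystem may increase the defect. It remains to
ensure that it does not increase on the region where an earlier c.e.\
set is still unsettled.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the c.e.\ sets of strings as $(W_e)$ and the Turing functionals as
$(\Phi_k)$. At the beginning of stage $k$ we have a system $\cP_k$ of
finite defect on $\Cantor$, and a live node $\sigma_k$ extended by all
its live nodes. For each $e<k$ we also have a number $c_e$, independent
of $k$, and a block $U^k_e$ such that
\begin{equation}\label{eq:inv}
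\sigma_k\text{ confines }W_e\text{ to }U^k_e,
\qquad
\cP_k\text{ has defect at most }c_e\text{ on }U^k_e.
\end{equation}
Start with the free system restricted to the node whose only state
consists of the empty string.

At stage $k$, let $c_k$ bound the defect of $\cP_k$ on $\Cantor$, and put
$U^k_k=\Cantor$. Thus \eqref{eq:inv} holds for $e=k$ as well. Extend
$\sigma_k$ to a live node $\sigma$ in which every leaf of $\sigma_k$ has
branched, and restrict $\cP_k$ to the extensions of $\sigma$.

\smallskip\noindent\emph{Case 1: some live node $\tau$ has no pair of
$\Phi_k$-split live extensions.}
Choose $\ell\ge k$ such that all the blocks $U^k_e$ are unions of
cylinders of length $\ell$. Apply Lemma~\ref{lem:shrink} successively
for $e\le k$, starting from $\tau$. We obtain a live node $\sigma_{k+1}$
that confines each $W_e$ to a block $U^{k+1}_e\subseteq U^k_e$ made of at
most $c_e$ cylinders of length $\ell$. Let $\cP_{k+1}$ be the restriction
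of $\cP_k$ to the extensions of $\sigma_{k+1}$. The induction hypotheses
are preserved.

\smallskip\noindent\emph{Case 2: $\Phi_k$ splits densely.}
Call a nonempty block \emph{obstructed} at a live node $\tau$ if, for
some $m$, it has no $\Phi_k$-separated $m$-frame above $\tau$ in
$\cP_k$. It is then obstructed at every live extension of $\tau$.
By Lemma~\ref{lem:halve}, applied with $m$ large, at most $2c_k+1$
pairwise disjoint blocks are obstructed at any one node. Choose a live
$\tau$ and a family $\mathcal B$ of pairwise disjoint blocks obstructed
at $\tau$, with $|\mathcal B|$ as large as possible.

Choose $\ell\ge k$ such that all members of $\mathcal B$, and all the
blocks $U^k_e$, are unions of cylinders of length $\ell$. Starting from
$\tau$, obtain $\sigma_{k+1}$ and the blocks $U^{k+1}_e$ as in Case~1.
Let $\cP_{k+1}$ be the system given by Lemma~\ref{lem:sub} for $\Phi_k$
and $\sigma_{k+1}$. It has defect at most $2c_k+1$ on $\Cantor$.

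We check its defect on $U^{k+1}_e$. This block consists of at most $c_e$
cylinders of length $\ell$, so it meets at most $c_e$ members of
$\mathcal B$. Suppose that $c_e+1$ pairwise disjoint blocks contained in
it were all obstructed at a live extension of $\sigma_{k+1}$ in $\cP_k$.
Replacing the members of $\mathcal B$ that meet $U^{k+1}_e$ by these
blocks would give a larger disjoint family obstructed at that node.
This contradicts the choice of $\mathcal B$. By
Lemma~\ref{lem:sub}(2), the system $\cP_{k+1}$ has defect at most $c_e$
on $U^{k+1}_e$. Hence \eqref{eq:inv} is preserved.

\smallskip\noindent\emph{Verification.}
Put $A=\bigcup_k\sigma_k$, identified with a set coding it. Let $T$
consist of the prefixes of the leaves of the states in $A$. Every leaf
branches later, so $T$ is perfect. To decide from $A$ whether a string
$b$ belongs to $T$, inspect the first state all of whose leaves have
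length at least $|b|$.

A path through $T$ extends a leaf of every $\sigma_k$. If it does not
settle $W_e$, it therefore belongs to $U^{k+1}_e$ for every $k\ge e$.
That block consists of at most $c_e$ cylinders of length at least $k$.
So there are at most $c_e$ such paths.

Suppose that $\Phi_k^A$ is total, and note that $\sigma_j$ is live in
$\cP_{k+1}$ for all $j>k$. In Case~1, all live nodes of $\cP_{k+1}$ have
compatible outputs, and enumerating them computes $\Phi_k^A$. In Case~2,
use $\Phi_k^A$ to enumerate the live nodes $\nu$ of $\cP_{k+1}$ with
$\Phi_k^\nu\prec\Phi_k^A$. They include every $\sigma_j$ with $j>k$, and
by Lemma~\ref{lem:sub}(1) they are all initial segments of $A$. Thus
$A\leT\Phi_k^A$.

Finally, $A$ is not computable. Otherwise $T$ would have a computable
perfect subtree $T_0$ that is nowhere dense in $\Cantor$, obtained by
going left at every other branching. No path through $T_0$ would settle
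the computable set $2^{<\omega}\setminus T_0$. Hence $A$ has minimal
degree.
\end{proof}

\section{Consequences for \texorpdfstring{$\omega$}{omega}-models}
\label{sec:models}

The set $A$ computes no $1$-generic, since the even half of a
$1$-generic is noncomputable and does not compute the whole. In
contrast, one functional produces a $1$-generic from $A$ together with
almost any further set.

\begin{corollary}\label{cor:cone}
There is a Turing functional $\Psi$ such that, for every $X\nleT A'$,
the real $\Psi^{A\oplus X}$ is $1$-generic and
$A\oplus\Psi^{A\oplus X}\eqT A\oplus X$. In particular, only countably
many degrees above $A$ fail to bound a $1$-generic.
\end{corollary}

\begin{proof}
Let $\Psi^{A\oplus X}$ be the path through $T$ that follows $X(n)$ at its
$n$th branching. This path computes $X$ with the help of $A$.

For each $e$, the strings in $T$ that do not settle $W_e$ form an
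$A'$-computable tree with finitely many paths. Each of these paths is
isolated, and hence computable from $A'$. If $X\nleT A'$, then
$\Psi^{A\oplus X}\nleT A'$, so $\Psi^{A\oplus X}$ settles every $W_e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
By Zorn's lemma, the sets computable from $A$ are contained in a Turing
ideal $\mathcal I$ that is maximal among those with no $1$-generic
member. If $X\in\mathcal I$, then $A\oplus X\in\mathcal I$, so
$X\leT A'$ by Corollary~\ref{cor:cone}. Thus $\mathcal I$ is countable.
\end{proof}

By the results of~\cite{CDI,DDGT} quoted in the introduction, one
computable instance of FIP has no solution in $\mathcal I$, while every
computable instance has a solution in each larger $\omega$-model.

\begin{remark}
The argument relativizes to any oracle $Z$, with systems c.e.\ in $Z$
and with $Z$ available to all programs and functionals. Taking
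$Z=\varnothing^{(n-1)}$ gives, for every $n\ge1$, a countable
$\omega$-model that is maximal without an $n$-generic.
\end{remark}

\section{Joins above an incomplete degree}

This section is independent of the preceding construction. The
Posner--Robinson argument uses $\varnothing'$ to learn which searches
will succeed. We show that it suffices to have a time bound that is
accurate infinitely often.

Let $\kappa(e,m,i)=0^{\langle e,m,i\rangle}1$ for $i<2$. For a binary
string $\rho$, let $\psi_{\rho,e}(m)$ be the first pair $(i,\tau)$ found
such that
\[
\tau\in W_e,\qquad \tau\succeq\rho\cat\kappa(e,m,i).
\]
Let $t_{\rho,e}(M)$ be the largest running time of $\psi_{\rho,e}(m)$
among the $m\le M$ for which $\psi_{\rho,e}$ converges on all of
$0,\dots,m$, or $0$ if there is no such $m$. Each function $t_{\rho,e}$
is computable, though not uniformly: either $\psi_{\rho,e}$ is total or
$t_{\rho,e}$ is eventually constant.

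A function $h$ is \emph{accurate at $a$} if, whenever $|\rho|\le a$,
$e\le a$, and $M\ge a$, we have $h(M)\ge t_{\rho,e}(M)$ and
\[
\rho\text{ settles }W_{e,h(M)}\iff\rho\text{ settles }W_e.
\]
For each $a$ there is a computable $f_a$ such that this holds whenever
$h(M)\ge f_a(M)$ for all $M\ge a$.

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Build $h$ with conditions $(u,f)$, where $u\in\omega^{<\omega}$ and $f$
is computable. Such a condition promises that $h\succ u$ and that
$h(M)\ge f(M)$ for $M\ge|u|$. Start with the empty string and $f(M)=M$.
At step $k$, if some finite extension allowed by the condition makes
$\Phi_k$ disagree with $Z$, take it. If there is none, then
$\Phi_k^h\ne Z$, since otherwise a search through the allowed extensions
would compute $Z$. Next lengthen $u$, put $a=|u|$, and replace $f$ by
$\max\{f,f_a\}$. The resulting $h$ does not compute $Z$, satisfies
$h(M)\ge M$, and is accurate at infinitely many $a$.

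Let $B$ and $C$ be as in the statement. We build $D=\bigcup_k\rho_k$
computably in $B$, starting with the empty string. Given $\rho=\rho_k$,
try $M=0,1,\ldots$ in turn. For each $M$, let $e\le M$ be least such
that $\rho$ does not settle $W_{e,h(M)}$, if there is one. Stop at the
first $M$ for which one of the following applies to this $e$.
\begin{enumerate}
\item[(a)] For some $m\le M$, the computation $\psi_{\rho,e}(m)$ yields a
pair $(C(m),\tau)$ within $h(M)$ steps, and $|\tau|<M$.
\item[(b)] Some $m\le M$ is such that $\psi_{\rho,e}(m)$ does not
converge within $h(M)$ steps, and for the least such $m$ the string
$\tau=\rho\cat\kappa(e,m,1-C(m))$ has length less than $M$.
\end{enumerate}
Choose one applicable $\tau$ and put $\rho_{k+1}=\tau\cat B(k)$.

The search terminates. For large $M$, the index $e$ is the least one
such that $\rho$ does not settle $W_e$. If $\psi_{\rho,e}$ is total, its
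first component agrees with $C$ somewhere, because $C$ is noncomputable.
Then (a) eventually applies. If $\psi_{\rho,e}$ is partial, (b)
eventually applies at its least divergent argument.

The oracle $C\oplus D$ recovers the construction. After $\rho_k$ it reads
a code $\kappa(e,m,i)$. If $i=C(m)$, it obtains $\tau$ by computing
$\psi_{\rho_k,e}(m)$. Otherwise $\tau$ ends with that code. The next bit
is $B(k)$. Hence $C\oplus D\eqT B$.

Suppose that $e$ is least such that $D$ does not settle $W_e$. Choose
$a\ge e$ at which $h$ is accurate, and let $k$ satisfy
$|\rho_k|\le a<|\rho_{k+1}|$. By taking $a$ large, we may assume that
$\rho_k$ settles $W_{e'}$ for all $e'<e$. The value $M$ used at this step
is at least $|\rho_{k+1}|$, so accuracy shows that the step selects $e$.
In case (a), $\rho_{k+1}$ extends a member of $W_e$. In case (b),
$\psi_{\rho_k,e}$ converges below $m$, and $h(M)\ge t_{\rho_k,e}(M)$
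forces it to diverge at $m$. Then $\rho_{k+1}$ has no extension in
$W_e$. Both cases are contradictory, so $D$ is $1$-generic.

If $B\nleT D$, then $D$ is a joining partner for $C$ strictly below $B$.
Otherwise $B$ has $1$-generic degree, and every $1$-generic degree has
the join property~\cite{BDL}. Thus all degrees above $h$ have the join
property. A least degree with this feature would be nonzero
by~\cite{LewJoin}. Taking $Z$ in that degree gives a contradiction.
\end{proof}

\section{Exceptional paths and nonuniformity}

The exceptions in Theorem~\ref{thm:main} cannot be removed. The
$A$-computable paths are dense in $T$, and none of them is $1$-generic.
The theorem says that their failures are spread over infinitely many
c.e.\ sets, with only finitely many for each set. A perfect tree all of
whose paths are $1$-generic, as in~\cite{Cin,HJS}, is therefore a
strictly stronger object than one with countably many exceptions. The
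former computes a $1$-generic, while the latter need not.

The construction is not effective in $A$. In particular, $A$ need not be
able to recognize the nodes at which Lemma~\ref{lem:settle} was applied,
and for this reason the proof bounds the exceptional paths only by $A'$.
We have not determined whether they can all be made computable from $A$.
If they can, the model in Corollary~\ref{cor:model} can be taken to be
principal, and there is a single degree that is maximal among those
bounding no $1$-generic. That question remains open.

\end{document}
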